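# A short proof of Geronimo's uniform Airy asymptotics for three-term recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geronimo derived uniform Airy asymptotics for orthogonal polynomials with growing recurrence coefficients from the recurrence alone. We give a short, self-contained proof. Sampled Airy functions satisfy a three-term recurrence *exactly*, and a parity argument shows that its coefficients are within $O(\epsilon^2)$ of the given ones. One stability estimate then handles every turning point. The proof needs fewer hypotheses than the original and gives a sharper remainder.

## 1. Introduction

### Previous work

Costin–Costin [CC] and Deift–McLaughlin [DM] described solutions of slowly varying recurrences in shrinking neighbourhoods of a turning point. Approximations valid in a fixed neighbourhood are due to Wang–Wong [WW] and Geronimo–Bruno–Van Assche [GBV]. The theory of [GBV] remains in current use [FBL, Appendix B].

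Building on these works, Geronimo solved the initial value problem, with error bounds, for a general class of unbounded coefficients [G, Theorems 5.2 and 5.4]. This is the theorem proved here.

Related later work includes matched expansions for rational coefficients [T], complete expansions for particular families [DIW, LWW], and a turning point theory in the complex plane [FK]. Several of these papers, and [WW], give expansions to all orders. Like [G], we treat the leading term with an error bound.

### What is new

The uniform turning point proofs known to me [WW, GBV, G, FK] expand a shifted Airy function in terms of $\mathrm{Ai}$ and $\mathrm{Ai}'$. They cancel the first-order terms with a transport equation and then correct the approximate solutions. The proof in [G] also estimates Green's functions built from approximate solutions, uses potential theory to reach complex arguments, and imports its initial value estimate from [GBV].

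We replace these steps as follows.

- A vanishing $3\times3$ determinant and the evenness of one function replace the expansion and the transport equation (Lemma 1).
- The Green's function of the comparison recurrence is then explicit, so the error analysis is one inequality (Lemma 2).
- Integration along a straight segment replaces the potential theory (Lemma 3).
- A telescoping product solves the singular initial value problem (Section 4).

Several ingredients are classical. The Langer variable, its integral representation and the weights $M,E$ follow [O, Ch. 11] and [GBV]. Exact three-point schemes for differential equations go back to [TS], and even error expansions for symmetric schemes are standard in numerical analysis. The auxiliary differential equation in Lemma 1 occurs in [WW], where its solutions are expanded in series. Section 4 is a version of the ratio method [VG, DIW].

Beyond elementary analysis, the proof quotes only the standard facts about Airy functions listed in Section 2.

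## 2. The theorem

Fix $\alpha,a,T>0$, $b>-2a$ and $0<\delta\le\pi\min(1,\alpha)$. Let $\Omega=\{s\neq0:|\arg s|<\delta\}$.

**(H1)** The function $\hat q$ is smooth and positive on $[\frac12,\infty)$. It extends analytically to the points of $\Omega$ of large modulus, and $s^{-1/\alpha}\hat q(s)$ has a positive limit as $s\to\infty$ in $\Omega$.

For small $\epsilon>0$ put
$$t_n=n\epsilon,\qquad \lambda=\hat q(\tfrac1\epsilon+\tfrac12),\qquad q(t)=\hat q(\tfrac t\epsilon+\tfrac12)/\lambda,\qquad \eta=\epsilon+|b|\epsilon^{1/\alpha}+\epsilon^{2/\alpha}.$$
Then $q(t)\to t^{1/\alpha}$ locally uniformly in $\Omega$. Define $p_n(y)$ by
$$A_{n+1}p_{n+1}+B_np_n+A_np_{n-1}=yp_n,\qquad p_{-1}=0,\quad p_0=1.$$
The coefficients $A_n>0$ $(n\ge1)$ and $B_n\in\mathbb R$ $(n\ge0)$ depend on $\epsilon$.

**(H2)** Uniformly for $t_n\le T$,
$$A_n^2=a^2\hat q(n)^2/\lambda^2+O(\epsilon^2),\qquad B_n=bq(t_n)+O(\epsilon^2).$$

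Later coefficients do not affect $p_n$ for $t_n\le T$, so we may assume (H2) for all $n$.

### Notation

Since $p_n(\bar y)=\overline{p_n(y)}$, we take $\operatorname{Im}y\ge0$. Arguments in the closed upper half-plane are taken in $[0,\pi]$. On that half-plane, $\operatorname{arccosh}$ takes values in $\{\operatorname{Re}k\ge0,\ 0\le\operatorname{Im}k\le\pi\}$. Set
$$z(t)=\frac{y-bq(t)}{2aq(t)},\qquad k=\operatorname{arccosh}z,\qquad D=2aq\sinh k .$$
Thus $D^2=(y-bq)^2-4a^2q^2$ and $\operatorname{Im}D\ge0$. Put
$$K_n=\frac{\exp\big(\epsilon^{-1}\int_0^{t_n}\log(aq(u))\,du\big)}{A_1\cdots A_n},\qquad K=K_{\lfloor T/\epsilon\rfloor}.$$

There are three regions of pairs $(t,y)$:
$$\begin{aligned}
\mathcal R_0&:\quad t\ge0,\quad y\notin t^{1/\alpha}[\min(0,b-2a),\,b+2a];\\
\mathcal R_1&:\quad t>0,\quad y\ne0,\quad 0\le\arg y<\delta/\alpha,\quad y\notin(0,(b-2a)t^{1/\alpha}];\\
\mathcal R_2&:\quad t>0,\quad 0<y<(b+2a)t^{1/\alpha}\qquad\text{(used only when }b>2a).
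\end{aligned}$$

The turning points $t_\pm$ are the roots of $(b\pm2a)q(u)=y$ near $(y/(b\pm2a))^\alpha$. On $\mathcal R_1$ and $\mathcal R_2$ respectively, define $\rho_1,\rho_2$, with $\operatorname{Im}\rho_j\ge0$, by integrating along straight segments:
$$\tfrac23\rho_1(t)^{3/2}=\int_t^{t_+}k\,du,\qquad \tfrac23\rho_2(t)^{3/2}=\int_{t_-}^t\operatorname{arccosh}(-z)\,du .$$
Let $g_1=\rho_1^{1/4}D^{-1/2}$ and $g_2=(\rho_2/D^2)^{1/4}>0$. Let
$$Q=\int_0^tk\,du+\tfrac23\rho_1(t)^{3/2}.$$
Section 5 shows that these definitions make sense and that $Q$ does not depend on $t$. For $b>2a$ and $y>0$, let
$$\Gamma=\int_0^\pi\hat q^{-1}\Big(\frac{\lambda y}{b+2a\cos\vartheta}\Big)d\vartheta .$$
The inverse is needed only at large arguments, where it exists by (H1).

For whichever $\rho$ is in use, write
$$x_n=\epsilon^{-2/3}\rho(t_n),\qquad E_n=\exp\big(\tfrac23\operatorname{Re}x_n^{3/2}\big).$$

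**Theorem.** Assume (H1) and (H2). As $\epsilon\to0$, the following hold uniformly for $t_n\le T$ and $(t_n,y)$ in any compact subset of the region named.

**(a)** In $\mathcal R_0$,
$$p_n=K_n\,y^{1/2}D(t_n)^{-1/2}\exp\Big(\frac1\epsilon\int_0^{t_n}k\,du\Big)\,(1+O(\eta)).$$

**(b)** In $\mathcal R_1$, with $\rho=\rho_1$,
$$p_n=2\sqrt{\pi y}\,Ke^{Q/\epsilon}\epsilon^{-1/6}g_1(t_n)\,\big(\mathrm{Ai}(x_n)+e_n\big).$$

**(c)** In $\mathcal R_2$, with $\rho=\rho_2$,
$$\begin{aligned}p_n={}&(-1)^n2\sqrt{\pi y}\,Ke^{Q/\epsilon}\epsilon^{-1/6}g_2(t_n)\\&\times\Big[(\sin\Gamma+R_1)\big(\mathrm{Ai}(x_n)+e_n\big)+(\cos\Gamma+R_2)\big(\mathrm{Bi}(x_n)+e_n'\big)\Big].\end{aligned}$$

Here $R_1,R_2=O(\eta)$ do not depend on $n$, and
$$e_n=O\big(\eta(1+|x_n|)^{-1/4}E_n^{-1}\big),\qquad e_n'=O\big(\eta(1+|x_n|)^{-1/4}E_n\big).$$

If $b<2a$, the substitution $(y,b,B_n,p_n)\mapsto(-y,-b,-B_n,(-1)^np_n)$ preserves the hypotheses. So (b) also gives the Airy formula at the left edge, for $|\arg(-y)|<\delta/\alpha$.

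### Comparison with [G]

The Theorem and this reflection contain Theorems 5.2 and 5.4 of [G]. Theorems 5.5 and 5.6 there are the case $t_n=1$.

*Hypotheses.* Conditions ic) and iic) of [G] imply (H1). The injectivity assumed there forces $\delta\le\pi\alpha$, by Hurwitz's theorem. Hypothesis (H2) is the perturbation hypothesis of [G]. Conditions iiic) and ivc) are not needed.

*Conclusions.* Part (b) holds in the whole sector, whereas [G] intersects the sector with a strip. The factor $(1+|x_n|)^{-1/4}$ improves the remainder stated in [G] by $\epsilon^{1/6}$ away from the turning point.

*Constants.* In the notation of [G], $K_n=\kappa(n)\kappa_1(n)$ and $\Gamma=\Gamma_\epsilon(y)/\epsilon$. The midpoint rule gives $\kappa(n)/\kappa(n-1)=1+O(n^{-2})$. With $\kappa=\lim\kappa(n)$, this and (H2) give $K=\kappa\kappa_1(1+O(\epsilon))$, so either constant may be used.

*Misprints.* Theorems 5.4 and 5.6 of [G] have a spurious factor 2 in front of the Bi term, which is absent from Theorem 6.3 there. In two places $e^Q$ should read $e^{Q/\epsilon}$. We understand the uniformity in Theorem 5.4 to exclude $y=0$, as it does in Theorem 5.6.

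### Conventions and Airy functions

Constants $c,C>0$ and implied constants are independent of $\epsilon,y,n$. For fixed $y$, each region is an interval in $t$. By compactness it suffices to work on a product $J\times Y$ inside the region, with $J$ a compact interval and $Y$ a small compact set.

We use the following facts [O, Ch. 11]. The Wronskian of Ai and Bi is $1/\pi$. The functions Ai and $\mathrm{Ai}_1(x)=\mathrm{Ai}(e^{-2\pi i/3}x)$ form a basis of solutions of $w''=xw$. Moreover:

**(A1)** $\mathrm{Ai}(x)=\frac1{2\sqrt\pi}x^{-1/4}e^{-\frac23x^{3/2}}(1+O(|x|^{-3/2}))$ as $x\to\infty$ with $|\arg x|\le\pi-c$.

**(A2)** $\sqrt\pi x^{1/4}\big(\mathrm{Ai}(-x),\mathrm{Bi}(-x)\big)=(\cos\psi,-\sin\psi)+O(x^{-3/2})$ as $x\to+\infty$, where $\psi=\frac23x^{3/2}-\frac\pi4$.

**(A3)** $|\mathrm{Ai}(x)|\le C(1+|x|)^{-1/4}|e^{-\frac23x^{3/2}}|$ for $|\arg x|\le\pi$.

## 3. Passing through a turning point

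Let $J\subset(0,\infty)$, and let $m\le n\le m'$ be the indices with $t_n\in J$. Consider the recurrence
$$A_{n+1}U_{n+1}+A_nU_{n-1}=V_nU_n,\tag{1}$$
where
$$A_n=aq(t_n-\tfrac\epsilon2)+O(\epsilon^2),\qquad V_n=2aq(t_n)Z(t_n)+O(\epsilon^2).$$
By (H2), $p_n$ satisfies such a recurrence with $Z=z$, and $(-1)^np_n$ satisfies one with $Z=-z$.

Call a pair $(\rho,g)$ *admissible* if it has the following two properties.

**(L1)** The functions $\rho$ and $g$ are analytic and uniformly bounded in a fixed complex neighbourhood of $J$. They satisfy $\cosh(\rho'\sqrt\rho)=Z$ and $g^4D^2=\rho$.

**(L2)** On $J$ we have $\operatorname{Im}\rho\ge0$, the function $\operatorname{Re}\rho^{3/2}$ is monotone, and $|\rho(t)|\ge c|t-t_*|$ for some $t_*\in\mathbb C$.

Fix an admissible pair. By (L1), the analytic function
$$\iota=2aqg^2\sinh(\rho'\sqrt\rho)/\sqrt\rho$$
has square 1, so it is a constant $\pm1$. For a solution $w$ of $w''=xw$, write
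$$[w]_n=\epsilon^{-1/6}g(t_n)w(x_n).$$
Define
$$\mathcal W(x,x')=\pi\big(\mathrm{Ai}(x)\mathrm{Bi}(x')-\mathrm{Bi}(x)\mathrm{Ai}(x')\big),\qquad S_{j,n}=2\iota\,\epsilon^{-1/3}g(t_j)g(t_n)\mathcal W(x_j,x_n).$$

**Lemma 1 (exact recurrence).** Put $\tilde A_n=1/S_{n-1,n}$ and $\tilde V_n=\tilde A_n\tilde A_{n+1}S_{n-1,n+1}$. Every sequence $v=[w]$ satisfies
$$\tilde A_{n+1}v_{n+1}+\tilde A_nv_{n-1}=\tilde V_nv_n.\tag{2}$$
Moreover, $\tilde A_n=A_n+O(\epsilon^2)$ and $\tilde V_n=V_n+O(\epsilon^2)$.

*Proof.* The sequences $v,[\mathrm{Ai}],[\mathrm{Bi}]$ are linearly dependent, so the determinant of their values at $n-1,n,n+1$ vanishes. Expanding it gives
$$S_{n-1,n}v_{n+1}+S_{n,n+1}v_{n-1}=S_{n-1,n+1}v_n.$$
This is (2), once we know that the denominators do not vanish.

To estimate the coefficients, freeze the functions $\rho,g$ and treat the step size as a new variable $\tau$. Fix $t\in J$ and $j\in\{1,2\}$, and put $t'=t-j\tau/2$, $t''=t+j\tau/2$. For small real $\tau\ne0$, using real cube roots, let
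$$G(\tau)=\tau^{-1/3}g(t')g(t'')\,\mathcal W\big(\tau^{-2/3}\rho(t'),\tau^{-2/3}\rho(t'')\big).$$
Since $\mathcal W$ is antisymmetric, **$G$ is even**.

Let $X(s;r,\tau)$ solve $X_{ss}=(r+\tau s)X$ with $X=0$ and $X_s=1$ at $s=0$. It is entire in all three variables. The function
$$s\mapsto\tau^{-1/3}\mathcal W\big(\tau^{-2/3}r,\tau^{-2/3}(r+\tau s)\big)$$
solves the same initial value problem. Hence
$$G(\tau)=g(t')g(t'')\,X\Big(\frac{\rho(t'')-\rho(t')}\tau;\ \rho(t'),\ \tau\Big).$$
So $G$ is analytic and uniformly bounded in a fixed disc about $0$. Because it is even,
$$G(\epsilon)=G(0)+O(\epsilon^2),\qquad G(0)=g^2\sinh(j\rho'\sqrt\rho)/\sqrt\rho .$$

By the definition of $\iota$, the number $2\iota G(0)$ equals $1/(aq)$ for $j=1$ and $2Z/(aq)$ for $j=2$. Therefore
$$S_{n-1,n}=\frac1{aq(t_n-\epsilon/2)}+O(\epsilon^2),\qquad S_{n-1,n+1}=\frac{2Z(t_n)}{aq(t_n)}+O(\epsilon^2).$$
Since $q(t-\frac\epsilon2)q(t+\frac\epsilon2)=q(t)^2+O(\epsilon^2)$, the lemma follows. ∎

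Put
$$M_n=\epsilon^{-1/6}(1+|x_n|)^{-1/4}=(\epsilon^{2/3}+|\rho(t_n)|)^{-1/4}.$$
Since $\rho$ and $\rho'$ are bounded, $M_n$ and $E_n$ change by bounded factors from one index to the next. By (L2) and the integrability of $|t-t_*|^{-1/2}$,
$$\epsilon\sum_nM_n^2=O(1).\tag{3}$$
Since $0\le\arg x_n\le\pi$, (A3) gives
$$[\mathrm{Ai}]_n=O(M_nE_n^{-1}),\qquad[\mathrm{Ai}_1]_n=O(M_nE_n).\tag{4}$$

**Lemma 2 (stability).** Let $W=E$ or $W=E^{-1}$ be nondecreasing. Let $v=[w]$ satisfy $v_n=O(M_nW_n)$, and let $U$ solve (1). If $U_n-v_n=O(\eta W_n/M_n)$ for $n=m,m+1$, then
$$U_n-v_n=O(\eta M_nW_n)\qquad(m\le n\le m').$$
The same holds for nonincreasing $W$ if the hypothesis is imposed at $n=m'-1,m'$ instead.

*Proof.* The kernel $S_{j,n}$ is a constant multiple of $[\mathrm{Ai}]_j[\mathrm{Ai}_1]_n-[\mathrm{Ai}_1]_j[\mathrm{Ai}]_n$. So (4) gives
$$|S_{j,n}|\le CM_jM_nW_n/W_j\qquad(j\le n).$$

Let $\Delta=U-v$ and $\mathcal E=\max_n|\Delta_n|/(M_nW_n)$. By Lemma 1, $\Delta$ satisfies (2) up to a residual
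$$\varphi_j=O(\epsilon^2)\big(|U_{j-1}|+|U_j|+|U_{j+1}|\big)=O\big(\epsilon^2(1+\mathcal E)M_jW_j\big).$$
The sequence $n\mapsto S_{j,n}$ solves (2), with $S_{j,j}=0$ and $\tilde A_{j+1}S_{j,j+1}=1$. Hence
$$\Delta_n=\tilde A_{m+1}\big(S_{m,n}\Delta_{m+1}-S_{m+1,n}\Delta_m\big)+\sum_{m<j<n}S_{j,n}\varphi_j .$$
With (3), this yields $\mathcal E\le C\eta+C\epsilon(1+\mathcal E)$, so $\mathcal E=O(\eta)$. Reversing the order of the indices gives the last assertion. ∎

## 4. The initial value problem: proof of (a)

We may take $J=[0,\bar t\,]$ with $\bar t>0$. In this section we use the index variable $s\in[\frac12,\bar t/\epsilon+2]$, and primes denote $d/ds$. Write $q_s=\hat q(s)/\lambda$, so that $q(t_n)=q_{n+1/2}$.

**Characteristic roots.** Let $h^\pm=aqe^{\pm k}$ be the roots of
$$h^2-(y-bq)h+a^2q^2=0.$$
Then $D=h^+-h^-$, and at $q=0$ the roots are $y$ and $0$. Choose $q_*$ slightly larger than $\bar t^{1/\alpha}$. By the definition of $\mathcal R_0$ and compactness,
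$$|h^+|\ge c,\qquad|h^-|\le(1-2c)|h^+|\qquad(y\in Y,\ 0\le q\le q_*).$$
On this set the roots are therefore smooth functions of $(y,bq,q^2)$. For small $\epsilon$ every $q_s$ lies in $[0,q_*]$. A subscript $s$ will mean evaluation at $q=q_s$.

Put
$$\mu_s=\epsilon+s^{-1}\big(|b|(\epsilon s)^{1/\alpha}+(\epsilon s)^{2/\alpha}\big).$$
Each term is monotone in $s$, so checking the endpoints gives $\mu_s=O(\eta)$. Also $s\mu_s=O(1)$ and $\sum_j\mu_j=O(1)$.

By (H1) and Cauchy's estimates, the functions $G=bq_s$ and $G=q_s^2$ satisfy
$$G^{(i)}(s)=O(s^{1-i}\mu_s),\qquad0\le i\le3.\tag{5}$$
By the chain rule, so do $h_s^+-y$, $D_s-y$ and $\log h_s^+-\log y$.

We write $\simeq$ for equality up to $O(\eta\mu_j+j^{-2}\mu_j)$. Such errors include $O(\mu_j^2)$ and $O(\epsilon^2)$, and their sum over $j$ is $O(\eta)$.

**Ratios.** Let $P_n=A_1\cdots A_np_n$ and $r_j=P_j/P_{j-1}$. Then $r_1=y-B_0=h_1^++O(\eta)$ and $r_{j+1}=y-B_j-A_j^2/r_j$. As long as $r_j$ is within a small fixed distance of $h_j^+$,
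$$r_{j+1}-h_{j+1}^+=\frac{h_j^-}{r_j}(r_j-h_j^+)+O(\eta),\qquad\Big|\frac{h_j^-}{r_j}\Big|\le1-c.$$
By induction, $r_j=h_j^++O(\eta)$ for all $j$. In particular no $r_j$ vanishes.

**A telescoping product.** Put $\ell_j=r_j-h_j^-=D_j+O(\eta)$. The recurrence for $r_j$ can be written as
$$\ell_{j+1}=\frac{h_j^+}{r_j}\ell_j+d_j,\qquad d_j=\tfrac12(D_{j+1}-D_j)+\beta_j+O(\epsilon^2),$$
where $\beta_j=b\big(\frac12(q_j+q_{j+1})-q_{j+1/2}\big)$. Solving for $r_j$ and multiplying gives
$$P_n=\frac{\ell_1}{\ell_{n+1}}\prod_{j=1}^nh_j^+\Big(1-\frac{d_j}{\ell_{j+1}}\Big)^{-1}.\tag{6}$$

By (5), we have $d_j=O(\mu_j)$, $\beta_j=O(\mu_j/j)$ and $1/D_j=1/y+O(j\mu_j)$. Taylor's formula and (5) now give
$$-\log\Big(1-\frac{d_j}{\ell_{j+1}}\Big)\simeq\frac{d_j}{D_j}\simeq\Big[\frac12\log D_s+\frac{bq_s'}{8y}\Big]_j^{j+1}$$
and
$$\log h_j^+\simeq\int_{j-1/2}^{j+1/2}\log h_s^+\,ds-\frac1{24}\Big[(\log h_s^+)'\Big]_{j-1/2}^{j+1/2}.$$

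Sum these over $j$. The brackets telescope, and the boundary terms containing derivatives are $O(\eta)$. So (6) becomes
$$P_n=D_1^{1/2}D_{n+1}^{-1/2}\exp\Big(\int_{1/2}^{n+1/2}\log h_s^+\,ds\Big)(1+O(\eta)).$$
Finally, $D_1=y+O(\eta)$, $D_{n+1}=D(t_n)+O(\eta)$ and $\log h^+=\log(aq)+k$. This proves (a). ∎

## 5. The Langer variables

**Lemma 3.** On $J\times Y\subset\mathcal R_1$, the pair $(\rho_1,g_1)$ is admissible with $Z=z$, and $\operatorname{Re}\rho_1^{3/2}$ is nonincreasing. On $J\times Y\subset\mathcal R_2$, the pair $(\rho_2,g_2)$ is admissible with $Z=-z$, and $\operatorname{Re}\rho_2^{3/2}$ is nondecreasing. In both cases $|g_j|\ge c$.

*Proof.* We allow $\epsilon=0$, with $q(u)=u^{1/\alpha}$. By Hurwitz's theorem, $t_+$ exists for small $\epsilon$ and is a simple root. It is continuous in $(y,\epsilon)$, analytic in $y$, and real for real $y$. The segments $[t,t_+]$ lie in a fixed compact subset of $\Omega$.

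*Step 1: values of $z$ on the segment.* If $y$ is real, then $z$ is real with $z'<0$. The definition of $\mathcal R_1$ gives $z>-1$ on the segment.

Now let $\operatorname{Im}y>0$, and write $\log q(u)=\alpha^{-1}\log u+\chi(u)$. The function $\chi$ is real on the real axis and tends to $0$ locally uniformly as $\epsilon\to0$. So $\operatorname{Im}\chi$ and $\operatorname{Im}\chi'$ are $o(|\operatorname{Im}u|)$, uniformly on compact sets. Since $\arg q(t_+)=\arg y$, it follows that $\operatorname{Im}t_+>0$.

Along $u=t+\theta(t_+-t)$, $0\le\theta\le1$, we then have
$$\frac d{d\theta}\arg q(u)=\Big(\frac t{\alpha|u|^2}+o(1)\Big)\operatorname{Im}t_+>0 .$$
Thus $\arg(y/q)$ decreases from $\arg y$ to $0$. Hence $\operatorname{Im}z>0$ on the segment, except at $t_+$, where $z=1$.

*Step 2: a formula for $\rho_1$.* The function $(\operatorname{arccosh}z)^2$ extends analytically to $\mathbb C\setminus(-\infty,-1]$ by Schwarz reflection. Its only zero is a simple one at $z=1$. By Step 1,
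$$F(u)=k(u)^2/(t_+-u)$$
is analytic and zero-free near the segment.

For real $y$ we have $F>0$. Otherwise $\omega=\arg(t_+-t)$ lies in $(0,\pi)$. Since $0\le\arg k\le\pi/2$, we get $-\omega\le\arg F\le\pi-\omega$ on the segment. In both cases the principal root $F^{1/2}$ has positive real part, and $k=(t_+-u)^{1/2}F^{1/2}$. Put
$$H(t)=\frac32\int_0^1\theta^{1/2}F\big(t_++\theta(t-t_+)\big)^{1/2}d\theta .$$
Then $\operatorname{Re}H>0$, $-\frac\omega2\le\arg H\le\frac{\pi-\omega}2$, and $\int_t^{t_+}k\,du=\frac23(t_+-t)^{3/2}H$. Therefore
$$\rho_1=(t_+-t)H^{2/3},\qquad0\le\arg\rho_1\le\frac{2\omega+\pi}3\le\pi .\tag{7}$$
For real $y$ this holds with $\omega=0$ or $\omega=\pi$.

By compactness of $J\times Y\times[0,\epsilon_0]$, the function $H$ is analytic and bounded, with $\operatorname{Re}H\ge c$, in a fixed neighbourhood of $J$. It is also analytic in $y$. So $\rho_1$ and $Q$ are the analytic continuations of their values for $y>0$, as in [G].

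*Step 3: the remaining properties.* By Cauchy's theorem, the derivative of $\int_t^{t_+}k\,du$ is $-k(t)$. Thus $\rho_1'\sqrt{\rho_1}=-k$. This gives $\cosh(\rho_1'\sqrt{\rho_1})=z$ and shows that $Q$ does not depend on $t$. Since $\operatorname{Re}k\ge0$, it also shows that $\operatorname{Re}\rho_1^{3/2}$ is nonincreasing.

Because $D^2=4a^2q^2(z-1)(z+1)$, the quotient $\rho_1/D^2$ is analytic near $J$, with modulus bounded above and below. The function $g_1$ is a continuous fourth root of it on $J$, positive when $y$ is real. So $g_1$ has the same properties.

For $\rho_2$, repeat the case of real $y$ with $-z$ and $u-t_-$ in place of $z$ and $t_+-u$. On $\mathcal R_2$ the function $-z$ has positive derivative and exceeds $-1$. This time $\rho_2'\sqrt{\rho_2}=\operatorname{arccosh}(-z)$. ∎

## 6. Proofs of (b) and (c)

When $t_n$ stays in a compact subset of $(0,\infty)$, the midpoint rule and (H2) give $K_n/K_{n-1}=1+O(\epsilon^2)$. Hence $K_n=K(1+O(\epsilon))$ there. Put
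$$U_n=\frac{p_n}{2\sqrt{\pi y}\,Ke^{Q/\epsilon}}.$$

**Proof of (b).** Enlarge $J$ so that its left endpoint $t_{\rm in}>0$ satisfies $(b+2a)t_{\rm in}^{1/\alpha}<\min_Y|y|$. Then (a) applies at $n=m,m+1$.

At these two indices $t_+-t_n$ stays away from $(-\infty,0]$. By (7), $|\rho_1|\ge c$ and $\arg\rho_1\le\pi-c$ there. So (a), (A1) and the definition of $Q$ give
$$U_n=[\mathrm{Ai}]_n(1+O(\eta))\qquad(n=m,m+1).$$
Also $M_n\asymp1$ at these indices. Lemma 2 with $W=E^{-1}$ now gives $U_n=[\mathrm{Ai}]_n+O(\eta M_nE_n^{-1})$ throughout $J$. This is (b). ∎

**Proof of (c).** Since $Y$ is small, we can enlarge $J$ so that its left endpoint lies between $t_+$ and $t_-$, at a fixed distance from both. Between the turning points write $z=\cos\vartheta$, where $\vartheta$ increases from $0$ to $\pi$. The phases $\Theta_j=\frac23(-\rho_j)^{3/2}$ are
$$\Theta_1=\int_{t_+}^t\vartheta\,du,\qquad\Theta_2=\int_t^{t_-}(\pi-\vartheta)\,du .$$
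The inverse of $\vartheta$ is
$$u(\vartheta)=\epsilon\,\hat q^{-1}\Big(\frac{\lambda y}{b+2a\cos\vartheta}\Big)-\frac\epsilon2.$$
Integration by parts therefore gives
$$\Theta_1-\Theta_2=\pi t-\int_0^\pi u(\vartheta)\,d\vartheta=\pi t-\epsilon\Gamma+\frac{\pi\epsilon}2 .$$
At $t=t_n$, with $\psi=\Theta_2/\epsilon-\pi/4$, it follows that
$$(-1)^n\cos(\Theta_1/\epsilon-\pi/4)=\sin\Gamma\cos\psi-\cos\Gamma\sin\psi .$$
From now on brackets and weights refer to $(\rho_2,g_2)$. By (b) and (A2),
$$(-1)^nU_n=\sin\Gamma\,[\mathrm{Ai}]_n+\cos\Gamma\,[\mathrm{Bi}]_n+O(\eta)\qquad(n=m,m+1).\tag{8}$$

Consider the recurrence (1), with $Z=-z$, satisfied by $(-1)^nU_n$. Let $U^{(1)}$ be its solution equal to $[\mathrm{Ai}]$ at the last two indices. Let $U^{(2)}$ be its solution equal to $[\mathrm{Bi}]$ at the first two.

Here $E_n\ge1$ is nondecreasing, and (4) gives $[\mathrm{Bi}]_n=O(M_nE_n)$. By Lemma 2,
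$$U^{(1)}_n=[\mathrm{Ai}]_n+O(\eta M_nE_n^{-1}),\qquad U^{(2)}_n=[\mathrm{Bi}]_n+O(\eta M_nE_n).$$
The values of these two solutions at $m,m+1$ form a bounded matrix. Its determinant is $\pm S_{m,m+1}/(2\pi)+O(\eta)$, which is bounded away from $0$ by Lemma 1. Inverting this matrix in (8) gives
$$(-1)^nU_n=(\sin\Gamma+R_1)U_n^{(1)}+(\cos\Gamma+R_2)U_n^{(2)},\qquad R_1,R_2=O(\eta).$$
This holds at $n=m,m+1$, and hence throughout $J$ by the recurrence. This is (c). ∎

## 7. The classical families

Let $\pi_{n+1}(X)=(X-b_n)\pi_n(X)-a_n^2\pi_{n-1}(X)$ define monic polynomials. For $\sigma>0$ take
$$\hat q(s)=(s+\sigma-\tfrac12)^{1/\alpha},\qquad A_n=a_n/\lambda,\qquad B_n=b_n/\lambda.$$
Then (H1) holds, and $\pi_n(\lambda y)=a_1\cdots a_n\,p_n(y)$. After an affine change of the polynomial variable, the six families treated in [G] have the following coefficients [KS].

| Family | $\alpha$ | $a_n^2$ | $b_n$ |
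|---|---|---|---|
| Hermite ($b=0$, $\sigma=\frac12$) | $2$ | $a^2n$ | $0$ |
| Meixner–Pollaczek ($-2a<b<2a$), Laguerre ($b=2a$), Meixner ($b>2a$) | $1$ | $a^2n(n+2\sigma-1)$ | $b(n+\sigma)$ |
| Continuous dual Hahn, Wilson ($b=2a$) | $\frac12$ | $a^2(n^4+(4\sigma-2)n^3)+O(n^2)$ | $b(n^2+2\sigma n)+O(1)$ |

In the last row, let $\Sigma$ be the sum of the parameters. Then $(a,\sigma)=(1,\frac{2\Sigma-1}4)$ for continuous dual Hahn and $(a,\sigma)=(\frac14,\frac{\Sigma-1}2)$ for Wilson. The parameter ranges in [G] give $\sigma>0$.

In every row (H2) holds and $\eta=O(\epsilon)$. Taking $\epsilon=1/N$ and $n=N$, **the Theorem gives the strong asymptotics of all six families with error $O(1/N)$.**

The constants can be evaluated together. Put $L=N+\sigma$ and substitute $\nu=(Nt+\sigma)/L$, so that $q=\nu^{1/\alpha}$ and $N\,dt=L\,d\nu$. Then $x_N=L^{2/3}\rho^0(y)$, where $\rho^0$ is the Langer variable at $t=1$, $\epsilon=0$.

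Extending the integrals in $\log K_N+NQ$ down to $\nu=0$ adds $L\int_0^{\sigma/L}\log h^+\,d\nu=\sigma\log y+O(1/N)$. Hence
$$a_1\cdots a_N\,Ke^{NQ}=\big(a\lambda e^{-1/\alpha}\big)^L(\lambda y)^{-\sigma}\exp\Big(Ly^\alpha\int_0^\infty\frac{ds}{(b+2a\cosh s)^\alpha}\Big)\big(1+O(1/N)\big).$$

## References

[CC] O. Costin and R. Costin, Rigorous WKB for finite-order linear recurrence relations with smooth coefficients, *SIAM J. Math. Anal.* 27 (1996).

[DIW] D. Dai, M. E. H. Ismail and X.-S. Wang, Plancherel–Rotach asymptotic expansion for some polynomials from indeterminate moment problems, arXiv:1302.6196.

[DM] P. Deift and K. T-R McLaughlin, *A continuum limit of the Toda lattice*, Mem. Amer. Math. Soc. 131 (1998).

[FBL] F. Fischer, D. Burgarth and D. Lonigro, Essentially singular limits of Jacobi operators and applications to higher-order squeezing, arXiv:2605.21355.

[FK] A. Fedotov and F. Klopp, The complex WKB method for difference equations and Airy functions, arXiv:1810.04918.

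[G] J. S. Geronimo, WKB and turning point theory for second order difference equations: external fields and strong asymptotics for orthogonal polynomials, arXiv:0905.1684.

[GBV] J. S. Geronimo, O. Bruno and W. Van Assche, WKB and turning point theory for second-order difference equations, *Oper. Theory Adv. Appl.* 154 (2004), doi:10.1007/978-3-0348-7947-7_7.

[KS] R. Koekoek and R. F. Swarttouw, *The Askey-scheme of hypergeometric orthogonal polynomials and its q-analogue*, Report 98-17, TU Delft, 1998.

[LWW] Y.-T. Li, X.-S. Wang and R. Wong, Asymptotics of the Wilson polynomials, *Anal. Appl.* 18 (2020).

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[T] D. N. Tulyakov, Plancherel–Rotach type asymptotics for solutions of linear recurrence relations with rational coefficients, *Sb. Math.* 201 (2010), 1355–1402.

[TS] A. N. Tikhonov and A. A. Samarskii, Homogeneous difference schemes, *Zh. Vychisl. Mat. Mat. Fiz.* 1 (1961), 5–63.

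[VG] W. Van Assche and J. S. Geronimo, Asymptotics for orthogonal polynomials with regularly varying recurrence coefficients, *Rocky Mountain J. Math.* 19 (1989).

[WW] Z. Wang and R. Wong, Asymptotic expansions for second-order linear difference equations with a turning point, *Numer. Math.* 94 (2003), 147–194.
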